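\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newcommand{\bdd}{\partial}

\title{A short proof of Scharlemann's theorem on refilling meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cutting a genus two handlebody in a $3$--manifold along a meridian disk leaves a neighborhood of a knot or link. Scharlemann conjectured how two meridians must be related if both give reducible or $\bdd$--reducible exteriors, and he proved three cases of the conjecture. We give a short proof of all three, with their supplementary conclusions. One elementary argument handles a separating meridian together with any meridian that crosses it. It uses neither sutured manifolds nor theorems on Dehn surgery.
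\end{abstract}

\maketitle

\section{Background}

Let $W$ be a genus two handlebody in the interior of a compact connected orientable $3$--manifold $M$, and write $N=M-\mathrm{int}(W)$ and $F=\bdd W$. A \emph{meridian} of $W$ is an essential properly embedded disk $\alpha$. Adding its regular neighborhood $\eta(\alpha)$ to $N$ gives the exterior $M[\alpha]$ of a knot or link. When can two meridians $\alpha,\beta$ both give something as simple as an unknot or a split link? More precisely, when can each of $M[\alpha]$ and $M[\beta]$ be reducible or $\bdd$--reducible? The closest earlier work is the following.

\begin{itemize}
\item Scharlemann \cite{S1} showed by a long combinatorial argument that only a trivial band can turn a split link into the unknot. Gabai \cite{Ga} gave a proof based on sutured manifold theory. In this situation $\alpha$ is separating and meets $\beta$ in one arc.

\item Scharlemann \cite{S4} stated a general conjecture and proved it when $N$ is $\bdd$--reducible, when $|\bdd\alpha\cap\bdd\beta|\le4$, and when both meridians are separating. His full result in the second case rests on the surgery theorem of \cite{S3}, and so on sutured manifolds. The third case is an analysis of label sequences on parallel edges.

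\item Scharlemann and Wu \cite{SW}, Li, Qiu and Zhang \cite{LQZ}, Qiu and Zhang \cite{QZ} and Guo \cite{Gu} compare $2$--handle additions along separating curves when $N$ has no essential spheres, disks, annuli or tori.

\item Taylor \cite{T1,T2} proved nearly all of the conjecture by means of sutured manifold hierarchies.
\end{itemize}

We reprove the three cases of \cite{S4}. The main step, Proposition~\ref{prop:sep}, replaces both the surgery theorem and the analysis of parallel edges, and has no cases depending on $|\alpha\cap\beta|$ or on whether $\beta$ separates. Apart from textbook facts such as the loop theorem, the only result quoted is the handle addition lemma. As in \cite{S4}, it is needed only when $N$ is $\bdd$--reducible.

Several ideas are borrowed. Orienting the edges of an intersection graph by their labels, finding a lens space in a coherent face, and excluding sources and sinks by passing to smaller disks in the other graph all go back to \cite{S1,S2}; see also \cite{BS,EM}. Letting $\bdd$--compressions create new kinds of boundary curves comes from \cite[Section 3]{S4} and \cite{T1,T2}. The count in Lemma~\ref{lem:wave} and the disk in Proposition~\ref{prop:four} also appear in \cite{S4}. The saving comes from Lemma~\ref{lem:cluster}, which treats a whole cluster of vertices at once and excludes sources and sinks by a single inequality.

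\section{The conjecture and its three cases}

Following \cite{S4}, call $(M,W)$ \emph{admissible} if
\begin{itemize}
\item $M$ has no non-separating spheres and no lens space summands,
\item the essential curves of $\bdd M$ that bound disks in $M$ are all isotopic in $\bdd M$, and
\item $N$ is irreducible and $\bdd M$ is incompressible in $N$.
\end{itemize}
Call $W$ \emph{unknotted} if it is a regular neighborhood of a figure eight graph lying on a sphere. Isotope the meridians $\alpha,\beta$ to intersect minimally. Then they meet only in arcs, and the curves $a=\bdd\alpha$ and $b=\bdd\beta$ are in minimal position. A \emph{longitude} of a solid torus is a curve on its boundary that crosses a meridian once.

\begin{defin}[\cite{S4}]
The meridians $\alpha,\beta$ are \emph{aligned} if they are disjoint or if, possibly after exchanging them, one of the following holds.
\begin{itemize}
\item Neither separates, some non-separating meridian misses both, and the arcs of $\alpha\cap\beta$ are mutually parallel in $\alpha$ and in $\beta$.
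\item Both separate, and there are a non-separating meridian $\mu$ and a longitude of $W-\eta(\mu)$ that miss both.
\item Only $\beta$ separates, and the two solid tori of $W-\eta(\beta)$ have meridians $\mu,\beta'$ missing $\beta$ such that $\mu$ misses $\alpha$, $\beta'$ is aligned with $\alpha$, and $|\beta'\cap\alpha|=|\beta\cap\alpha|-1$.
\end{itemize}
\end{defin}

\begin{conj}[Scharlemann]
If $(M,W)$ is admissible, then
\begin{enumerate}
\item[(i)] $M=S^3$ and $W$ is unknotted, or
\item[(ii)] one of $M[\alpha]$, $M[\beta]$ is irreducible and $\bdd$--irreducible, or
\item[(iii)] $\alpha$ and $\beta$ are aligned.
\end{enumerate}
\end{conj}

\begin{thm}\label{thm:main}
Let $(M,W)$ be admissible. The conjecture holds if $N$ is $\bdd$--reducible, if $|a\cap b|\le4$, or if at least one of $\alpha,\beta$ is separating. Moreover, if $N$ is $\bdd$--irreducible, $\alpha$ is separating and $a\cap b\ne\emptyset$, then {\rm(ii)} holds.
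\end{thm}

This covers Propositions 2.5--2.7 of \cite{S4}. There the last assertion is proved when both meridians separate and $|a\cap b|\ge6$, and when $0<|a\cap b|\le4$ and no proper summand of $M$ is a rational homology sphere. (The weak converse in \cite{S4} is an independent construction of examples, which we do not revisit.)

Assume from now on that $(M,W)$ is admissible. Since disjoint meridians are aligned, the theorem follows from Propositions \ref{prop:red}, \ref{prop:four} and \ref{prop:sep}. We begin with a standard observation.

\begin{lemma}\label{lem:wave}
Let $D,E$ be compressing disks for $F$ in a $3$--manifold $Y$ with $F\subset\bdd Y$. Suppose that they meet only in arcs and that their boundaries are in minimal position. Then any outermost subdisk of $E$ compresses, in $Y-\eta(D)$, a torus obtained by surgering $F$ along $D$.

In particular, if these tori are incompressible in $Y-\eta(D)$, every curve of $F$ that bounds a disk in $Y$ can be isotoped off $\bdd D$.
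\end{lemma}

\begin{proof}
The surgered surface contains two copies $D_\pm$ of $D$. Say the outermost subdisk meets $F$ in an arc with both ends on $D_+$. If the lemma fails, this arc cuts a disk off the complement of $D_+$ in the torus. There are no bigons, so this disk contains $D_-$ and no arc of $\bdd E$ has both ends on $D_-$. Then $\bdd E$ meets $D_+$ more often than $D_-$, which is impossible.
\end{proof}

\begin{prop}\label{prop:red}
The conjecture holds if $N$ is $\bdd$--reducible.
\end{prop}

\begin{proof}
Suppose (ii) fails. The handle addition lemma \cite{Ja,CG} says that if $N$ is irreducible, $\bdd N$ is compressible and $\bdd N-a$ is incompressible, then $M[\alpha]$ is irreducible and $\bdd$--irreducible. So some essential curve $d\subset F$ misses $a$ and bounds a disk in $N$.

If $d$ also bounds a disk in $W$, put $s=d$. Otherwise $d$ is a longitude of a solid torus of $W-\eta(\alpha)$, since $M$ has no lens space summand. In that case choose a meridian curve of this solid torus that misses $\eta(\alpha)$ and crosses $d$ once, and let $s$ be the boundary of a neighborhood of the two curves. Either way $s$ is essential, misses $a$, and bounds disks in both $W$ and $N$. It separates $F$, because spheres separate $M$. There is a curve $s'$ with the same properties for $b$.

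The curve $s$ gives boundary connected sums $W=V_1\natural V_2$ and $N=N_1\natural N_2$, where $N_i$ is the exterior of the solid torus $V_i$ in a summand of $M$. Each $N_i$ is irreducible, and is either $\bdd$--irreducible or a solid torus. In the latter case the summand is $S^3$ and $V_i$ is unknotted. Up to isotopy, the meridians of $W$ that miss $s$ are three disjoint disks: the one bounded by $s$ and the meridians of $V_1$ and $V_2$.

If both $N_i$ are solid tori, then (i) holds. If neither is, then $s'$ can be made disjoint from $s$ by Lemma~\ref{lem:wave}. It is then parallel to $s$, so $\alpha$ and $\beta$ are disjoint.

Suppose only $N_1$ is a solid torus. Let $\lambda\subset F-s$ bound its meridian disk, and let $\mu$ be the meridian of $V_2$. Then $N$ is $N_2$ with a $1$--handle attached, and the belt curve $\lambda$ of this handle is a longitude of $W-\eta(\mu)$. Put $s'$ in minimal position with $\lambda\cup\bdd\mu$. By Lemma~\ref{lem:wave} in $N$, it misses $\lambda$. By the same lemma in $W$ it misses $\mu$, since no meridian of $W-\eta(\mu)$ misses $\lambda$. So $s'$ separates $\lambda$ from $\bdd\mu$. Hence $\beta=\mu$, or $b=s'$, or $b$ crosses $\lambda$ once. In the last case $\eta(\beta)$ cancels the $1$--handle and $M[\beta]\cong N_2$, contrary to the failure of (ii). Likewise $\alpha=\mu$ or $a=s$. So $\alpha$ and $\beta$ are disjoint, or both separate and miss $\mu\cup\lambda$. Thus they are aligned.
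\end{proof}

\begin{prop}\label{prop:four}
Non-separating meridians $\alpha,\beta$ with $|a\cap b|\le4$ are aligned.
\end{prop}

\begin{proof}
We may assume that $\alpha\cap\beta$ consists of one or two arcs. They are parallel in both disks, and either arc cuts off outermost disks $\alpha'\subset\alpha$ and $\beta'\subset\beta$. The disk $\alpha'\cup\beta'$ can be pushed off $\alpha\cup\beta$. By Lemma~\ref{lem:wave} it is a meridian of the solid torus $W-\eta(\alpha)$, so it does not separate $W$.
\end{proof}

\begin{prop}\label{prop:sep}
If $N$ is $\bdd$--irreducible, $\alpha$ is separating and $a\cap b\neq\emptyset$, then one of $M[\alpha]$, $M[\beta]$ is irreducible and $\bdd$--irreducible.
\end{prop}

Suppose not. We choose a planar surface for each refilling, prove three lemmas about their intersection, and then reach a contradiction.

\medskip\noindent\textbf{The surface $P$.}
Two tori of $\bdd M[\alpha]$ come from $F$. If one compresses, the resulting sphere separates it from the other. So $M[\alpha]$ contains a reducing sphere or a compressing disk for $\bdd M$. Among all such spheres and disks choose one, $\widehat P$, that meets $\eta(\alpha)$ in the least number $m$ of parallel copies of $\alpha$. Admissibility gives $m\geq1$. Number the copies $\alpha_1,\dots,\alpha_m$ in order, and put $a_i=\bdd\alpha_i$ and $P=\widehat P\cap N$. The $a_i$ cut $F$ into pieces $F_0,\dots,F_m$, with $a_i$ between $F_{i-1}$ and $F_i$. The pieces $F_0$ and $F_m$ are once-punctured tori and the others are annuli.

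\medskip\noindent\textbf{The surface $Q$.}
Let $C$ be a regular neighborhood of $F\cup\beta$ in $W$, so that $N\cup C\cong M[\beta]$. Call a curve in $\bdd N$ \emph{null} if it bounds a disk in $C\cup\bdd M$, or equivalently is null-homotopic there. Cutting $C$ along $\beta$ leaves one or two thickened tori. So by Lemma~\ref{lem:wave} an essential null curve in $F$ is parallel to $b$ or bounds a once-punctured torus containing $b$. In either case \emph{it meets $a$}, since disjoint essential separating curves in $F$ are parallel.

Consider connected planar surfaces $Q$, properly embedded in $N$, of two kinds:
\begin{enumerate}
\item[(1)] all components of $\bdd Q$ are null curves in $F$, and $Q$ can be capped off in $C$ to give a reducing sphere for $N\cup C$;
\item[(2)] one component $q_0$ of $\bdd Q$ is not null, and the others are null curves in $F$.
\end{enumerate}
A reducing sphere or $\bdd$--reducing disk for $M[\beta]$ provides such a surface. Choose $Q$ with the fewest boundary components. None is inessential in $F$, since an innermost one could be capped off in $N$. At least one is null, since $N$ is irreducible and $\bdd$--irreducible.

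Put $\bdd Q$ in minimal position with $a$, crossing the annulus $F\cap\eta(\alpha)$ in product arcs. By admissibility we can make $\bdd P$ and $\bdd Q$ disjoint in $\bdd M$. Among all choices of $P$ and $Q$ with these boundaries, minimize $|P\cap Q|$.

\begin{lemma}\label{lem:ess}
No circle of $P\cap Q$ bounds a disk in $P$ or $Q$, and no arc of $P\cap Q$ cuts a disk off $P$.
\end{lemma}

\begin{proof}
Suppose a circle bounds a disk in one surface. Surger the other along an innermost such disk. One of the two pieces is again a surface of the permitted kind, and by minimality it has the same boundary. This reduces $|P\cap Q|$.

Suppose an arc $e$ cuts off an outermost disk $E\subset P$. If $e$ also cut a disk off $Q$, the two would form a disk in $N$. Its boundary would be trivial in $F$, contradicting the minimal position of $\bdd Q$. So $\bdd$--compressing $Q$ along $E$ gives one or two planar surfaces, each with fewer boundary components than $Q$. We show that one of them is of kind (1) or (2), a contradiction.

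First let $Q$ be of kind (1), and suppose the new boundary curves are null. Push the reducing sphere across $E$. Either two caps merge into one disk and we are done, or one cap becomes an annulus whose core is null-homotopic in $C$. By the loop theorem this annulus compresses in $C$, away from the other caps, and one of the two resulting spheres is reducing.

For the other cases, note that the three curves involved, old and new, bound a pair of pants in $F$. So if two of them are null, the third is too. If $e$ joins distinct curves, the new surface is therefore of kind (2). If both ends of $e$ lie on $q_0$, one of the new curves is not null, and its piece is of kind (2). If both ends lie on a null curve, the new curves are both null or both non-null. Then, respectively, the piece containing $q_0$ or a piece not containing $q_0$ is of kind (2).
\end{proof}

The arcs of $P\cap Q$ are the \emph{edges} of two graphs. The graph $G_P\subset\widehat P$ has the disks $\alpha_i$ as vertices. The graph $G_Q$ lies in the sphere obtained from $Q$ by collapsing each boundary curve to a vertex. If $Q$ is of kind (1), add an isolated vertex to $G_Q$ and call it $q_0$.

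An end of an edge has \emph{height} $i$ if it lies on $a_i$. An edge is \emph{level} if its ends have equal height. Every other edge is \emph{oriented} from its higher end to its lower end. A closed path is \emph{coherent} if it contains an oriented edge and all its oriented edges point the same way along it. A \emph{polygon} is a disk in $Q$ whose boundary alternates between edges and arcs of $\bdd Q$, called \emph{corners}. A null component of $\bdd Q$ is \emph{short} if it meets $a$ exactly twice.

\begin{lemma}\label{lem:polygon}
No polygon has coherent boundary, and no polygon is bounded by a single edge and an arc of a short curve.
\end{lemma}

\begin{proof}
An edge inside a polygon of either sort cuts off a smaller polygon of the same sort. So by Lemma~\ref{lem:ess} it is enough to consider a polygon $f$ whose interior misses $P$. Each corner then lies in a single $F_i$.

Suppose $\bdd f$ is coherent, with $k\ge1$ oriented edges, and travel along it in their direction. After a corner in $F_i$, a level edge leads to another corner in $F_i$, since $f$ stays on one side of $P$ along the edge. An oriented edge ends at height at most $i$, so it leads to a corner in some $F_j$ with $j\le i$. The path closes up, so all corners lie in the same $F_i$ and every oriented edge runs from $a_{i+1}$ to $a_i$. In particular $F_i$ is an annulus, and the part $H$ of $\eta(\alpha)$ between $\alpha_i$ and $\alpha_{i+1}$ is a $1$--handle attached to one side of $\widehat P$.

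Tubing $\widehat P$ along $F_i$ gives a torus or once-punctured torus $T$. The simple closed curve $\bdd f\subset T$ runs over the tube $k$ times algebraically, and hence $k$ times geometrically after an isotopy in $T$. If $k\ge2$, a neighborhood of $\widehat P\cup H\cup f$ is a punctured lens space in $M$. If $k=1$, the handles $H$ and $\eta(f)$ cancel. Compressing $T$ along $f$ then gives a surface isotopic to $\widehat P$ in $M[\alpha]$ that meets $\eta(\alpha)$ in $m-2$ disks. Both outcomes are impossible.

It remains to consider $f$ bounded by one level edge $e$ and an arc $q$ of a short curve. Then $q$ is an essential arc in $F_0$ or $F_m$, say $F_0$. Let $V\subset W$ be the solid torus bounded by $F_0\cup\alpha_1$. The short curve bounds a disk in $W$ meeting $\alpha_1$ in one arc, so $q$ closes up along $a_1$ to a meridian curve of $V$. This curve also bounds a disk outside $V$, namely the union of $f$ and a disk that $e$ cuts off $\widehat P-\mathrm{int}(\alpha_1)$. So $M$ contains a non-separating sphere, a contradiction.
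\end{proof}

A \emph{cluster} is a component of the subgraph of $G_Q$ formed by all vertices and all level edges.

\begin{lemma}\label{lem:cluster}
Suppose a cluster does not contain $q_0$, and $G_Q$ has no loop at any short vertex of the cluster. Then the cluster contains the head of an oriented edge and the tail of an oriented edge.
\end{lemma}

\begin{proof}
Let $X\subset F$ be the union of the curves of $\bdd Q$ in the cluster. Each of them meets $a$. They divide $a$, and correspondingly each $a_i$, into open arcs which we call \emph{sectors}. Write $|S|$ for the number of points of $\bdd Q$ in a sector $S$. Call $S$ \emph{good} if it borders a disk component of $F-(a\cup X)$, and let $t$ be the sum of $|S|$ over the good sectors. We need two facts.

\smallskip
(a) \emph{If $S$ is good, then $2|S|\le t$.} Indeed, each of the $|S|$ arcs of $\bdd Q$ that enter the disk through $S$ leaves through a different good sector, since there are no bigons.

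\smallskip
(b) \emph{If $S$ is not good, its two ends lie on one short curve.} Indeed, a non-empty family of disjoint essential arcs cuts a once-punctured torus into disks, unless the arcs are all parallel. In that case there is also an annulus, each boundary circle of which consists of one arc and one sector. So the ends of $S$ are joined by an arc of $X$ on each side of $a$.

\smallskip
Suppose no oriented edge has its head on $X$. (For tails, reverse the order of the heights.) Consider disks $R\subset\widehat P$ that contain a vertex of $G_P$ and whose boundary misses the vertices and crosses the edges transversally at most $t$ times. A disk containing all of $G_P$ is an example. Choose $R$ with the fewest vertices, and let $\alpha_i$ be its lowest vertex.

From each point of $X\cap a_i$, follow the edge until it first reaches $\bdd R$ or a vertex. By our supposition it cannot reach a higher vertex, and $R$ contains no lower one. So it either reaches $\bdd R$ or is a level edge. In the second case its other end is again in $X\cap a_i$, by the definition of a cluster.

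\smallskip
\textbf{Case 1.} Some of these edges return to $a_i$ within $R$.

Each one cuts a disk off the annulus $R-\mathrm{int}(\alpha_i)$. An innermost such disk $R'$ meets $a_i$ in a single sector $S$, since an edge starting from $X$ inside $R'$ would also have to return. The ends of $S$ are joined by an edge, so $S$ is good by (b) and the hypothesis on loops. By Lemma~\ref{lem:ess}, $R'$ contains a vertex. When shrunk slightly it has $|S|\le t$ crossings on its boundary, and it omits $\alpha_i$. This contradicts the choice of $R$.

\smallskip
\textbf{Case 2.} All of these edges reach $\bdd R$.

They cut $R-\mathrm{int}(\alpha_i)$ into disks $R_S$, one for each sector $S$. Fewer than $t$ other crossings remain on $\bdd R$. Let $c_S$ of them lie on $\bdd R_S$. By the definition of $t$, some good sector has $c_S<|S|$. Then $R_S$ contains a vertex, for otherwise an edge would run from $S$ to $S$ within $R_S$, contrary to Lemma~\ref{lem:ess}. When shrunk slightly, $R_S$ has
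\[
c_S+|S|<2|S|\le t
\]
crossings on its boundary, by (a), and it omits $\alpha_i$. This again contradicts the choice of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Some vertex $\alpha_h$ of $G_P$ has no loop. (If there are loops, take an innermost one in a disk containing $G_P$; it encloses a vertex by Lemma~\ref{lem:ess}.) All edges at $\alpha_h$ are then oriented. Every null curve of $\bdd Q$ meets $a_h$, so every vertex of $G_Q$ other than $q_0$ meets an oriented edge.

By a \emph{cycle} we mean an embedded closed path in $G_Q$ that is coherent or is a loop at a short vertex. By Lemma~\ref{lem:polygon} there are vertices on both sides of any cycle. Let $U$ be a minimal open disk that is bounded by a cycle and does not contain $q_0$. If there are no cycles, let $U$ be the complement of $q_0$ in the sphere. Either way $U$ contains a vertex, hence the interior of an oriented edge, and no cycle in $\overline U$ enters $U$. In particular Lemma~\ref{lem:cluster} applies to every cluster contained in $U$.

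In $G_Q\cap\overline U$, collapse the frontier of $U$ to one vertex and contract all level edges. The result is a finite directed graph with at least one edge. All its vertices but one are clusters contained in $U$, and so have both incoming and outgoing edges. It therefore has a closed directed path, since otherwise a longest directed path could be extended at one of its ends.

Let $e$ be an edge of this closed path. Level edges may be travelled in either direction, and any vertex on the frontier of $U$ can be reached from any other along the frontier. So there is a path in $G_Q\cap\overline U$ from the head of $e$ to its tail that respects all orientations. A shortest such path forms, together with $e$, a cycle in $\overline U$ that enters $U$. This contradiction proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{When neither meridian separates}

The meridian $\beta$ enters the proof of Proposition~\ref{prop:sep} only through the construction of $Q$. The curves of $\bdd Q$ are never ordered or labelled, which is why it does not matter whether $\beta$ separates.

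The hypothesis on $\alpha$ is used more seriously. If $\alpha$ does not separate, a $\bdd$--reducing disk for $M[\alpha]$ with boundary on $F$ need not give a reducing sphere. Also a corner can run from $a_1$ directly to $a_m$, so the corners of a coherent polygon need not lie in one annulus. For two non-separating meridians we claim nothing beyond Propositions \ref{prop:red} and \ref{prop:four}, and refer to Taylor \cite{T1,T2}.

\end{document}
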